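\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of high moment bounds for 2d polymers]
{A short proof of the high moment bounds for 2d directed polymers up to quasi-criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cosco and Nakajima bounded the moments of diverging order $q$ of the two-dimensional polymer partition function, for general weights, in the sub-critical and quasi-critical regimes. We give a short, self-contained proof of their theorem, with smaller error terms. The moment is dominated by a series that only records how long ago each of $q$ random walks last collided, and one explicit supersolution bounds the whole series. For sub-critical Gaussian weights, the same argument extends the range from $q=\mathcal O(\sqrt{\log N})$ to $q=o(\log N)$.
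\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}
Consider i.i.d.\ weights $(\omega(n,x))_{n\geq1,x\in\Z^2}$ whose law $\mu$ is centered, has unit variance, and satisfies $\Lambda(\beta):=\log\E[e^{\beta\omega(n,x)}]<\infty$ for every $\beta\geq0$. Under $\rmP_x$, with expectation $\rmE_x$, let $(S_n)$ be the simple random walk on $\Z^2$ with $S_0=x$. For integers $1\leq s\leq t$, the \emph{partition functions} are
\[
W_{s,t}(x,\beta):=\rmE_x\Big[e^{\sum_{n=s}^t(\beta\omega(n,S_n)-\Lambda(\beta))}\Big],\qquad W_N(\beta):=W_{1,N}(0,\beta).
\]
We write $p_n(x):=\rmP_0(S_n=x)$ and $R_N:=\sum_{n=1}^Np_{2n}(0)=\pi^{-1}\log N+\mathcal O(1)$.

Caravenna, Sun and Zygouras \cite{CSZ17} showed that on the scale $\beta_N^2=\hat\beta^2/R_N$, the variable $W_N(\beta_N)$ has a log-normal limit if $\hat\beta<1$ and tends to zero otherwise. The quasi-critical regime of Caravenna, Cottini and Rossi \cite{CCR} interpolates between $\hat\beta<1$ and the critical window. Cosco and Nakajima \cite{CN} proved that, in both regimes, moments of diverging order are at most log-normal to leading order. Such bounds are an input to the study of the maximum of the polymer field \cite{CNZ}.

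The purpose of this paper is to reprove their theorem by an elementary argument. The only quantitative input on the walk is the bound $p_n(x)\leq2/(\pi n)$.

\section{Results}
Put $\Lambda_p(\beta):=\Lambda(p\beta)-p\Lambda(\beta)$ for integers $p\geq0$. For $\beta>0$, let
\[
\sigma^2:=e^{\Lambda_2(\beta)}-1,\qquad\bar\sigma^2:=\sigma^2/\pi,\qquad\Theta_n:=\bar\sigma^{-2}-\log n .
\]
The number $\Theta_n$ measures the distance to criticality at time $n$. When $\Theta_t>0$, the quantities used in \cite{CN} are
\[
b_t:=\frac1{1-\bar\sigma^2\log t}=\frac{\Theta_1}{\Theta_t},\qquad
\lambda_{s,t}^2:=\log\frac{1-\bar\sigma^2\log s}{1-\bar\sigma^2\log t}=\log\frac{\Theta_s}{\Theta_t},
\]
so that $b_t\bar\sigma^2=1/\Theta_t$. In asymptotic statements, all of these are evaluated at $\beta=\beta_N$. The sub-critical and quasi-critical regimes are, respectively,
\begin{gather}
\beta_N^2=\hat\beta^2/R_N,\qquad\hat\beta\in(0,1),\tag{SC}\label{SC}\\
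\sigma_N^2=\frac1{R_N}\Big(1-\frac{\vartheta_N}{\log N}\Big),\qquad1\ll\vartheta_N\ll\log N.\tag{QC}\label{QC}
\end{gather}
Set $\lambda_N^2:=\log\frac1{1-\hat\beta^2}$ under \eqref{SC} and $\lambda_N^2:=\log\frac{\log N}{\vartheta_N}$ under \eqref{QC}. In both cases $\sigma_N^2\sim\beta_N^2\asymp1/\log N$, and substituting the asymptotics of $R_N$ gives
\begin{equation}\label{eq:asymp}
\begin{aligned}
&\Theta_N\sim(\hat\beta^{-2}-1)\log N,&&\log b_N=\lambda_N^2+o(1)&&\text{under \eqref{SC}},\\
&\Theta_N\sim\vartheta_N,&&\log b_N=\lambda_N^2+\mathcal O(\vartheta_N^{-1})&&\text{under \eqref{QC}}.
\end{aligned}
\end{equation}

\subsection{Moment bounds}
Throughout, $q$ is an integer.

\begin{thm}\label{th:moments}
Assume \eqref{SC} or \eqref{QC}, and let $q_N=o(\Theta_N)$. If $\mu\neq\mathcal N(0,1)$, suppose also that $q_N=\mathcal O(\sqrt{\log N})$. Then, uniformly in $2\leq q\leq q_N$,
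\[
\E[W_N(\beta_N)^q]\leq e^{\lambda_N^2\binom q2(1+o(1))}.
\]
Under \eqref{QC}, the exponent can be replaced by $\lambda_N^2\binom q2+\mathcal O(q^3/\vartheta_N)$.
\end{thm}

\begin{remark}
Theorems 2.2 and 2.3 of \cite{CN} require $q^2=\mathcal O(\Theta_N)$, so they are special cases. For fixed $q$, the last assertion gives $\limsup_N\E[W_N(\beta_N)^q]e^{-\lambda_N^2\binom q2}\leq1$, however slowly $\vartheta_N$ diverges. This sharpens \cite[Corollary 2.5]{CN}.
\end{remark}

Combined with a lower bound of Liu and Xie \cite{LX}, the theorem has the following consequence, which is not used in any other proof.

\begin{cor}[Gaussian weights]\label{cor:gauss}
Let $\mu=\mathcal N(0,1)$ and assume \eqref{SC} or \eqref{QC}. If $2\leq q=o(\Theta_N)$, then $\log\E[W_N(\beta_N)^q]\sim\lambda_N^2\binom q2$. If moreover \eqref{QC} holds and $q^3=o(\vartheta_N)$, then $\E[W_N(\beta_N)^q]\sim e^{\lambda_N^2\binom q2}$.
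\end{cor}

\subsection{Estimates for general time intervals}
The next statement is the main theorem of \cite{CN}, with improved errors.

\begin{thm}\label{th:main}
Assume \eqref{SC} or \eqref{QC}. There are $C=C(\mu)$ and $N_0$ such that, whenever $N\geq N_0$, $1\leq s\leq t\leq N$, $q\geq3$ and $\binom q2b_t\bar\sigma_N^2\leq1$,
\[
\sup_{x_1,\dots,x_q\in\Z^2}\E\Big[\prod_{i=1}^qW_{s,t}(x_i,\beta_N)\Big]\leq c_\star\,b_t\,e^{\lambda_{s,t}^2\left(\binom q2-1\right)(1+\varepsilon_N)},
\]
where $c_\star:=\exp(Cq^2b_t\bar\sigma_N^2)$ and $\varepsilon_N:=Cq\,b_t\bar\sigma_N^2$.
\end{thm}

\begin{remark}
Theorem 2.7 of \cite{CN} is this inequality under the hypothesis $\binom q2b_t\bar\sigma_N^2\leq\alpha<1$, with the errors specified there and in \cite[Definition 4.1 and Proposition 4.3]{CN}.
\begin{enumerate}
\item[(i)] Its prefactor grows like a power of $q$, and for fixed $q$ it can be brought close to $\binom q2/(\binom q2-1)$. Here $c_\star\leq e^{3C}$, and $c_\star\to1$ for fixed $q$.
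\item[(ii)] Its $\varepsilon_N$ includes a term of order $q^2b_t\bar\sigma_N^2$ or $q^{-1/4}$, depending on the size of $q$. Here $\varepsilon_N\leq C\min\{q^2b_t\bar\sigma_N^2,\,3/q\}$.
\end{enumerate}
Thus Theorem \ref{th:main} contains every case of that result.
\end{remark}

Both theorems follow from one non-asymptotic inequality, in which $N$ does not appear.

\begin{thm}\label{th:nonasymp}
For each $A>0$ there is $C=C(\mu,A)$ with the following property. If $\beta>0$, $q\geq2$ and $1\leq s\leq t$ satisfy $q\beta\leq A$ and $\Theta_t\geq Cq$, then for all $x_1,\dots,x_q\in\Z^2$,
\begin{equation}\label{eq:nonasymp}
\log\E\Big[\prod_{i=1}^qW_{s,t}(x_i,\beta)\Big]\leq\binom q2\lambda_{s,t}^2+Cq^3\Big(\frac1{\Theta_t}-\frac1{\Theta_s}\Big)+\frac{Cq^2}{\Theta_t}.
\end{equation}
For $\mu=\mathcal N(0,1)$, the condition $q\beta\leq A$ can be dropped and $C$ is universal.
\end{thm}

\subsection{Moment formula and notation}
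For $X=(x_1,\dots,x_q)$, let $\rmP_X$ be the law of independent walks $S^1,\dots,S^q$ started from $x_1,\dots,x_q$. Let $N_n(x)$ be the number of these walks at site $x$ at time $n$. Averaging over the weights gives
\begin{equation}\label{eq:moment}
\Psi(X):=\E\Big[\prod_{i=1}^qW_{s,t}(x_i,\beta)\Big]=\rmE_X\Big[e^{\sum_{n=s}^t\sum_{x}\Lambda_{N_n(x)}(\beta)}\Big].
\end{equation}
The letters $J$ and $T$ always denote subsets of $\{1,\dots,q\}$ of size two (\emph{pairs}) and three (\emph{triples}). For $L>0$, set
\[
\psi:=\sum_{J=\{i,j\}}\sum_{n=s}^t\mathbf 1_{S_n^i=S_n^j},\qquad\Phi(X,L):=\rmE_X\big[e^{\pi\psi/L}\big].
\]
For Gaussian weights, $\Lambda_p=\binom p2\Lambda_2$. Since $\Lambda_2\leq\sigma^2=\pi/\Theta_1$,
\begin{equation}\label{eq:gauss}
\Psi(X)\leq\Phi(X,\Theta_1)\qquad\text{if }\mu=\mathcal N(0,1).
\end{equation}

\subsection{Comparison with related works}
Sub-critical moments of fixed order were computed by Lygkonis and Zygouras \cite{LyZ}. Cosco and Zeitouni \cite{CZ1,CZ2} reached $q$ of order $\sqrt{\log N}$ for Gaussian weights, with $\hat\beta$ small in the upper bound.

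To our knowledge, the only earlier proof of the full statement is that of \cite{CN}, which builds on \cite{CZ1,CSZ19}. It groups repeated collisions by means of renewal estimates, sorts the indices of each diagram into several types, and runs an induction on the resulting iterated sums. Simultaneous collisions are then removed by two further arguments, one for small $q$ and one for large $q$. None of these steps is needed here, and we use no result from these papers. We do keep one idea of \cite{CZ1,CN}: a collision is bounded by the supremum of the heat kernel over the time elapsed since the two walks last collided.

Three recent works are close to ours. For small $\hat\beta$ and $q=o(\sqrt{\log N})$, Liu \cite{Liu} refined the scheme of \cite{CZ1}, identified the correction $q^3/\log N$ that also appears in \eqref{eq:nonasymp}, and showed that asymptotic factorization fails at $q\asymp(\log N)^{1/3}$. Liu and Xie \cite{LX}, improving on \cite{LiuZ}, determined up to constants each fixed moment of the critical stochastic heat flow on small balls. The closest in method is the work of Li and Wang \cite{LW}. They control collision diagrams through a collision-time Markov chain and a weighted Lyapunov inequality, and bound the $q$-th moment of the critical flow by $\exp(e^{Cq\log q})$. So the use of a Lyapunov inequality for such diagrams is not new. Our contribution is the explicit function \eqref{eq:H}, which is precise enough to give the sharp exponent $\binom q2\lambda_{s,t}^2$.

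The remaining tools are classical. The expansion \eqref{eq:kac} is the one behind Kac's moment formula \cite{FP}. Products of two-body solutions are the trial functions of Jastrow \cite{Jas}. Applying H\"older's inequality along a coloring, as in Lemma \ref{lem:triples}, is a standard device; see \cite{Jan}.

\subsection{Description of the proof}
We write $\psi$ as an integral over continuous time and expand $e^{\pi\psi/L}$. Collisions then come one pair at a time, even when many walks meet at the same integer time. Each term is bounded by a quantity that depends only on the \emph{ages} of the walks. Ages grow at unit speed, and a collision resets two of them to $1$. To bound the series, it is enough to find a positive function $H$ of the ages whose decrease under aging pays for all possible resets.

For two walks of age $a$, the function $L-\log a$ does this, up to a lattice correction. For $q$ walks we multiply these functions over all pairs. Resetting a pair of age $a$ then also raises the factors that link it to a third walk, of age $a'$. For $L-\log t$ of order $L$, the resulting excess is at most of order $L^{-2}/\sqrt{aa'}$. The key observation is that this is a derivative along the aging flow:
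\[
\frac1{\sqrt{aa'}}=2\,(\partial_a+\partial_{a'})\log\big(\sqrt a+\sqrt{a'}\big).
\]
Hence one slowly varying factor per triple absorbs the excess. These factors vary so slowly that no four-body correction is needed.

\subsection{Structure of the paper}
Sections \ref{sec:expansion} and \ref{sec:super} bound $\Phi$. Section \ref{sec:general} extends \eqref{eq:gauss} to general weights. The results are deduced in Section \ref{sec:proofs} and discussed in Section \ref{sec:discussion}.

\section{Expansion into successive collisions}\label{sec:expansion}
This section and the next prove the following estimate. We fix $K:=36000$; no attempt is made to optimize constants.

\begin{prop}\label{prop:pairs}
Let $q\geq2$, $1\leq s\leq t$ and $L-\log t-15\geq Kq$. For all $X$,
\[
\log\Phi(X,L)\leq\int_{L-\log t-15}^{L-\log s}\bigg(\binom q2\frac1y+\binom q3\frac K{y^2}\bigg)\dd y.
\]
\end{prop}

For $u>0$ and $J=\{i,j\}$, let $F(u,J)$ be the event $\{S^i_{\lceil u\rceil}=S^j_{\lceil u\rceil}\}$. Then $\psi=\int_{s-1}^t\sum_J\mathbf 1_{F(u,J)}\dd u$, and expanding the exponential gives
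\begin{equation}\label{eq:kac}
\Phi(X,L)=1+\sum_{m\geq1}\ \sum_{J_1,\dots,J_m}\ \int\limits_{s-1<u_1<\dots<u_m<t}\Big(\frac\pi L\Big)^m\rmP_X\Big(\bigcap_{l=1}^mF(u_l,J_l)\Big)\dd u_1\cdots\dd u_m .
\end{equation}
The pairs $J_1,\dots,J_m$ are unrestricted.

For a vector of \emph{ages} $a\in[1,\infty)^q$ and a set $B\subset\{1,\dots,q\}$, put
\[
r_B=r_B(a):=\sum_{i\in B}\sqrt{a_i},\qquad r_k:=\sqrt{a_k}.
\]
Let $a+z$ be the vector obtained by adding $z$ to every coordinate. Let $a^J$ be the vector obtained by resetting the two coordinates in $J$ to $1$. Define
\begin{equation}\label{eq:kappa}
\kappa(r):=\frac2r+\frac{100}{r^3},\qquad w_J(a):=\frac{2\kappa(r_J)}{L\,r_J}.
\end{equation}
The term $100/r^3$ only serves to absorb the rounding of times.

Given a term of \eqref{eq:kac}, let $\ell_i^{(l)}$ be the largest $u_k$ with $k<l$ and $i\in J_k$, or $0$ if there is none. The ages just before time $u_l$ are $a_i^{(l)}:=1+u_l-\ell_i^{(l)}$. Equivalently,
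\begin{equation}\label{eq:ages}
a^{(1)}=(1+u_1,\dots,1+u_1),\qquad a^{(l+1)}=(a^{(l)})^{J_l}+(u_{l+1}-u_l).
\end{equation}

\begin{lem}\label{lem:collision}
The integrand in \eqref{eq:kac} is at most $\prod_{l=1}^mw_{J_l}(a^{(l)})$.
\end{lem}

\begin{proof}
Fix $l$, write $J_l=J=\{i,j\}$ and drop the superscript $(l)$. The walk $S^i$ makes $n_i:=\lceil u_l\rceil-\lceil\ell_i\rceil\geq0$ steps between times $\lceil\ell_i\rceil$ and $\lceil u_l\rceil$. Define $n_j$ in the same way. The events $F(u_k,J_k)$ with $k<l$ do not depend on these $n:=n_i+n_j$ steps. Given all other steps of all walks, $F(u_l,J)$ asks an $n$-step simple random walk to end at a prescribed site. Its conditional probability is therefore at most $p_n^\star:=\sup_xp_n(x)$.

Since $a_i\leq n_i+2$ and $a_j\leq n_j+2$, we have $r_J^2\leq2(a_i+a_j)\leq2n+8$. Hence
\[
L\,w_J(a)=\frac4{r_J^2}+\frac{200}{r_J^4}\geq\frac2{n+4}+\frac{50}{(n+4)^2}\geq\pi p_n^\star .
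\]
For $n=0$, the last inequality reads $29/8\geq\pi$. For $n\geq1$, it follows from $\pi p_n^\star\leq2/n$ (Lemma \ref{lem:rw}) and $\frac2n-\frac2{n+4}=\frac8{n(n+4)}\leq\frac{40}{(n+4)^2}$. Applying this bound for $l=m,m-1,\dots,1$ proves the lemma.
\end{proof}

Let $D:=\sum_i\partial/\partial a_i$ be the derivative along the aging flow.

\begin{lem}\label{lem:compare}
Let $H$ be a positive $C^1$ function on $[1,t+1]^q$ such that
\begin{equation}\label{eq:super}
\sum_Jw_J(a)H(a^J)\leq-DH(a)\qquad\text{for all }a\in[1,t+1]^q.
\end{equation}
Then $\Phi(X,L)\leq H(s,\dots,s)/\min H$.
\end{lem}

\begin{proof}
Normalize so that $\min H=1$. For $u\in[s-1,t]$ and $a\in[1,u+1]^q$, set $Z_0(u,a):=1$ and
\[
Z_{m+1}(u,a):=1+\int_0^{t-u}\sum_Jw_J(a+z)\,Z_m\big(u+z,(a+z)^J\big)\dd z.
\]
By Lemma \ref{lem:collision} and \eqref{eq:ages}, the terms of \eqref{eq:kac} of order at most $m$ add up to at most $Z_m(s-1,(s,\dots,s))$. It thus suffices to show that $Z_m(u,a)\leq H(a)$. This holds for $m=0$. If it holds for $m$, then \eqref{eq:super} gives
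\[
Z_{m+1}(u,a)\leq1-\int_0^{t-u}DH(a+z)\dd z=1+H(a)-H(a+t-u)\leq H(a).\qedhere
\]
\end{proof}

\section{The supersolution}\label{sec:super}
We work under the assumptions of Proposition \ref{prop:pairs}. For $2\leq r\leq3\sqrt{t+1}$, let
\[
v(r):=L-\int_2^r\kappa(\rho)\dd\rho=L-\log\frac{r^2}4-\frac{25}2+\frac{50}{r^2}.
\]
This function is decreasing and $v(2)=L$. Since $r^2/4\leq9t/2$,
\begin{equation}\label{eq:vbounds}
Kq\leq L-\log t-15\leq v(r)\leq L-\log(r^2/4).
\end{equation}
Moreover $2/r\leq\kappa(r)\leq27/r$, so
\begin{equation}\label{eq:vslow}
0\leq v(r')-v(r)\leq27\log(r/r')\qquad\text{for }r'\leq r.
\end{equation}
Writing $v_B:=v(r_B(a))$ for a pair or triple $B$, we define
\begin{equation}\label{eq:H}
H(a):=\prod_Jv_J\ \prod_Te^{-K/v_T},\qquad a\in[1,t+1]^q .
\end{equation}

\begin{lem}\label{lem:super}
The function $H$ satisfies \eqref{eq:super}.
\end{lem}

\begin{proof}
Fix $a$. For $k\notin J$, abbreviate $v_{J,k}:=v_{J\cup\{k\}}=v(r_J+r_k)$, and set
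\[
G_J:=\frac{2\kappa(r_J)}{r_Jv_J}+\frac K3\sum_{k\notin J}\frac1{r_J\,r_k\,v_{J,k}^2}.
\]
We show that $-DH/H\geq\sum_JG_J$, and that $w_J(a)H(a^J)/H(a)\leq G_J$ for each $J$.

\smallskip\noindent\emph{Step 1: aging.} Since $v'=-\kappa$,
\[
-\frac{DH}H=\sum_J\frac{\kappa(r_J)\,Dr_J}{v_J}+K\sum_T\frac{\kappa(r_T)\,Dr_T}{v_T^2}.
\]
For $J=\{i,j\}$, we have $Dr_J=\frac1{2r_i}+\frac1{2r_j}\geq\frac2{r_J}$. For each of the three ways of writing a triple as $T=J\cup\{k\}$,
\[
\kappa(r_T)\,Dr_T\geq\frac2{r_J+r_k}\Big(\frac1{2r_J}+\frac1{2r_k}\Big)=\frac1{r_Jr_k}.
\]
Averaging over these three ways gives $-DH/H\geq\sum_JG_J$.

\smallskip\noindent\emph{Step 2: resetting a pair.} Fix $J$, and use primes for quantities evaluated at $a^J$. The factor $v_J$ of $H$ becomes $v(2)=L$. By \eqref{eq:kappa},
\begin{equation}\label{eq:reset}
w_J(a)\frac{H(a^J)}{H(a)}=\frac{2\kappa(r_J)}{r_Jv_J}\,Q,
\end{equation}
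where $Q$ is the ratio by which the product of the other factors changes. Only the pairs and triples $B\neq J$ that meet $J$ contribute to $Q$.

Assign each such $B$ to one index $k\in B\setminus J$ for which $r_k$ is largest. Then $r_B'\geq r_k$ and $0\leq r_B-r_B'\leq r_J$, so $r_B/r_B'\leq1+r_J/r_k$. Also $r_B\leq2(r_J+r_k)$, so $v_B\geq v_{J,k}-27\log2\geq v_{J,k}/2$ by \eqref{eq:vslow} and \eqref{eq:vbounds}. Using \eqref{eq:vslow} again,
\[
0\leq\delta_B:=\frac{v(r_B')-v_B}{v_B}\leq\frac{54}{v_{J,k}}\log\Big(1+\frac{r_J}{r_k}\Big).
\]
A pair $B$ contributes $\log(1+\delta_B)\leq\delta_B$ to $\log Q$. By \eqref{eq:vbounds}, a triple $B$ contributes
\[
\frac K{v_B}-\frac K{v(r_B')}=\frac{K\delta_B}{v(r_B')}\leq\frac{\delta_B}q.
\]
Each $k\notin J$ is assigned two pairs and at most $2q$ triples. Therefore
\[
\log Q\leq\sum_{k\notin J}\frac{216}{v_{J,k}}\log\Big(1+\frac{r_J}{r_k}\Big)\leq\log\Big(1+\sum_{k\notin J}\frac{216}{v_{J,k}}\,\frac{r_J}{r_k}\Big).
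\]
The second inequality is the concavity of $x\mapsto\log(1+x)$; it applies because the weights $216/v_{J,k}$ sum to at most $216/K\leq1$.

Insert this bound in \eqref{eq:reset}. Since $2\kappa(r_J)\leq54/r_J$ and $v_J\geq v_{J,k}$,
\[
w_J(a)\frac{H(a^J)}{H(a)}\leq\frac{2\kappa(r_J)}{r_Jv_J}+\sum_{k\notin J}\frac{54\cdot216}{r_J\,r_k\,v_{J,k}^2}.
\]
This is at most $G_J$, because $54\cdot216=11664\leq K/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Let $h(y):=\binom q2\log y-\binom q3K/y$. Each factor of $H$ is an increasing function of the corresponding $v_B$. By \eqref{eq:vbounds}, we always have $v_B\geq L-\log t-15$, while $v_B\leq L-\log s$ at $a=(s,\dots,s)$. Lemmas \ref{lem:compare} and \ref{lem:super} now give
\[
\log\Phi(X,L)\leq h(L-\log s)-h(L-\log t-15),
\]
which is the stated integral.
\end{proof}

\section{Comparison of general weights with Gaussian weights}\label{sec:general}
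Non-Gaussian weights add an interaction when three or more walks occupy the same site. Let $\chi_T$ be the number of times $n\geq1$ at which the three walks indexed by $T$ coincide, and let $\chi:=\sum_T\chi_T$.

\begin{lem}\label{lem:triples}
For all $q\geq2$ and all $X$, we have $\rmE_X[e^{\chi/(8q^2)}]\leq e^q$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rw}, $\rmP_X(\chi_T\geq1)\leq\sum_{n\geq1}(p_n^\star)^2\leq2/3$ for every $X$. The strong Markov property gives $\rmP_X(\chi_T\geq m)\leq(2/3)^m$, so
\[
\rmE_X[e^{\chi_T/4}]\leq\sum_{m\geq0}\big(\tfrac23e^{1/4}\big)^m\leq e^2.
\]
A triple meets fewer than $2q^2$ other triples. Greedy coloring therefore splits the triples into $2q^2$ classes, some possibly empty, each made of disjoint triples. Within a class $\mathcal A$, the variables $\chi_T$ are independent and there are at most $q/3$ of them. By H\"older's inequality,
\[
\rmE_X[e^{\chi/(8q^2)}]\leq\prod_{\mathcal A}\rmE_X\Big[\prod_{T\in\mathcal A}e^{\chi_T/4}\Big]^{1/(2q^2)}\leq e^{2q/3}.\qedhere
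\]
\end{proof}

\begin{lem}\label{lem:general}
For each $A>0$ there is $C_1=C_1(\mu,A)$ such that, if $q\geq2$, $q\beta\leq A$ and $\Theta_1>C_1q$, then
\begin{equation}\label{eq:general}
\Psi(X)\leq e^{C_1q^2/\Theta_1}\,\Phi(X,\Theta_1-C_1q).
\end{equation}
\end{lem}

\begin{proof}
On $[0,A]$, the function $\Lambda''$ is continuous and positive, so it is at least some $c>0$. Since $\Lambda,\Lambda'\geq0$, we also have, for $0<\zeta\leq A$ and $\omega\sim\mu$,
\[
\Lambda'''(\zeta)=\E\big[(\omega-\Lambda'(\zeta))^3e^{\zeta\omega-\Lambda(\zeta)}\big]\leq M:=\E[\omega_+^3e^{A\omega}]<\infty .
\]
We use the mean value theorem for finite differences twice. First,
\begin{equation}\label{eq:Lambda2}
c\beta^2\leq\Lambda_2(\beta)\leq\sigma^2=\pi/\Theta_1 .
\end{equation}
Second, the sequence $\binom p2\Lambda_2(\beta)+\binom p3M\beta^3-\Lambda_p(\beta)$, $0\leq p\leq q$, has non-negative third differences. It vanishes at $p=0,1,2$, so it is non-negative. Taking $p=N_n(x)$ in \eqref{eq:moment}, we get
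\[
\Psi(X)\leq\rmE_X\big[e^{\pi\psi/\Theta_1+M\beta^3\chi}\big].
\]
Let $C_1:=8\pi MA/c$ and $\eta:=C_1q/\Theta_1\in(0,1)$. By \eqref{eq:Lambda2} and $\beta\leq A/q$, we have $M\beta^3/\eta\leq1/(8q^2)$. H\"older's inequality and Lemma \ref{lem:triples} give
\[
\Psi(X)\leq\Phi\big(X,(1-\eta)\Theta_1\big)^{1-\eta}\,e^{\eta q}.
\]
Since $\Phi\geq1$, this proves \eqref{eq:general}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{th:nonasymp}}
Take $C_1$ from Lemma \ref{lem:general}. For Gaussian weights take $C_1=0$ instead; then \eqref{eq:general} is \eqref{eq:gauss} and needs no condition on $q\beta$.

Suppose that $\Theta_t\geq2(K+2C_1)q$. Every $y\geq\Theta_t-15$ then satisfies $y\geq\Theta_t/2$ and $y-C_1q\geq\max\{y/2,Kq\}$. So Proposition \ref{prop:pairs} applies with $L=\Theta_1-C_1q$. Shift its integration variable by $C_1q$, and use
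\[
\frac1{y-C_1q}\leq\frac1y+\frac{2C_1q}{y^2},\qquad\frac1{(y-C_1q)^2}\leq\frac4{y^2}.
\]
Together with \eqref{eq:general} and $\Theta_1\geq\Theta_t$, this yields
\[
\log\Psi(X)\leq\frac{C_1q^2}{\Theta_t}+\int_{\Theta_t-15}^{\Theta_s}\bigg(\binom q2\frac1y+\frac{(C_1+K)q^3}{y^2}\bigg)\dd y .
\]
The integral over $[\Theta_t,\Theta_s]$ gives the first two terms of \eqref{eq:nonasymp}. On $[\Theta_t-15,\Theta_t]$, the integrand is at most $3q^2/\Theta_t$. The theorem follows with $C=2(K+2C_1)$.\qed

\subsection{Proof of Theorem \ref{th:main}}
The hypothesis reads $\binom q2\leq\Theta_t$, and for $q\geq3$ it implies $q^2\leq3\Theta_t\leq3\pi/\sigma_N^2$. Thus $q\beta_N\leq4$ for large $N$. Also $\Theta_t/q\geq\sqrt{\Theta_N/3}$, which diverges by \eqref{eq:asymp}. So Theorem \ref{th:nonasymp} applies with $A=4$ as soon as $N\geq N_0$, where $N_0$ does not depend on $q,s,t$.

In \eqref{eq:nonasymp}, we now use $q^2\leq5(\binom q2-1)$ together with
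\[
\frac1{\Theta_t}-\frac1{\Theta_s}=\frac{1-e^{-\lambda_{s,t}^2}}{\Theta_t}\leq\frac{\lambda_{s,t}^2}{\Theta_t},\qquad\lambda_{s,t}^2\leq\log b_t .
\]
We obtain
\[
\log\Psi(X)\leq\frac{Cq^2}{\Theta_t}+\log b_t+\lambda_{s,t}^2\bigg(\binom q2-1\bigg)\Big(1+\frac{5Cq}{\Theta_t}\Big).
\]
As $1/\Theta_t=b_t\bar\sigma_N^2$, this is the claim.\qed

\subsection{Proofs of Theorem \ref{th:moments} and Corollary \ref{cor:gauss}}
Under the assumptions of Theorem \ref{th:moments}, Theorem \ref{th:nonasymp} applies for large $N$ with $s=1$ and $t=N$. It gives
\[
\log\E[W_N(\beta_N)^q]\leq\binom q2\log b_N+\frac{2Cq^3}{\Theta_N}.
\]
Since $\lambda_N^2$ is bounded away from zero, Theorem \ref{th:moments} follows from \eqref{eq:asymp}.

For the corollary we need a matching lower bound. Liu and Xie \cite[Theorem 1.2 and Remark 1.4]{LX} proved that, for Gaussian weights,
\[
\E[W_N(\beta)^q]\geq\E[W_N(\beta)^2]^{q(q-1)/2}\qquad\text{for all }q\geq2.
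\]
To estimate the second moment, let $z:=\sigma_N^2R_N$, so that $1-z=\bar\sigma_N^2(\Theta_N+\mathcal O(1))$. Let $\tau_1,\tau_2,\dots$ be i.i.d.\ with $\rmP(\tau_1=n)=p_{2n}(0)/R_N$ for $1\leq n\leq N$. By Lemma \ref{lem:rw}, $\rmE[\tau_1]\leq N/(\pi R_N)$. Expanding $\prod_{n\leq N}(1+\sigma_N^2\mathbf 1_{S_n^1=S_n^2})$ and using Markov's inequality, we find for large $N$
\[
\E[W_N(\beta_N)^2]=\sum_{k\geq0}z^k\,\rmP(\tau_1+\dots+\tau_k\leq N)\geq\sum_{k\geq0}z^k\Big(1-\frac k{\pi R_N}\Big)=\frac1{1-z}\Big(1-\frac{\bar\sigma_N^2}{1-z}\Big).
\]
The right side is $b_N(1+\mathcal O(1/\Theta_N))$. Hence
\[
\log\E[W_N(\beta_N)^q]\geq\binom q2\log b_N-\mathcal O(q^2/\Theta_N),
\]
and \eqref{eq:asymp} completes the proof.\qed

\section{Discussion and open questions}\label{sec:discussion}
\begin{enumerate}
\item For Gaussian weights, Corollary \ref{cor:gauss} confirms the quasi-critical limit predicted in \cite[Section 11, item (2)]{CN}. For other weights we have proved only the upper bound.

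\item Item (3) of the same section asks how large $q$ can be before log-normal behavior is lost. For sub-critical Gaussian weights, the answer is of order $\log N$. Indeed, Corollary \ref{cor:gauss} covers $q=o(\log N)$. On the other hand, forcing all walks to follow the first one gives $\E[W_N(\beta_N)^q]\geq(4^{1-q}e^{\beta_N^2\binom q2})^N$, which is exponentially large in $N$ once $q\beta_N^2\geq3$; compare \cite[Theorem 1.3]{CZ2}. We do not know the leading constant of $\log\E[W_N(\beta_N)^q]$ when $q$ is a small multiple of $\log N$.

\item The condition $q\beta\leq A$ enters only through Lemma \ref{lem:general}. Beyond it, the upper tail of $\mu$ has to be taken into account, since $\E[W_N(\beta)^q]\geq4^{-q}e^{\Lambda_q(\beta)}$. It would be interesting to know which laws share the Gaussian range.
\end{enumerate}

\appendix
\section{A random walk estimate}
We include the proof of the following classical bound, which also appears in \cite[Appendix A]{CZ1}.

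\begin{lem}\label{lem:rw}
For $n\geq1$, we have $p_n^\star=\sup_xp_n(x)\leq2/(\pi n)$.
\end{lem}

\begin{proof}
The sum and the difference of the two coordinates of $S_n$ are independent simple random walks on $\Z$. Hence $p_n^\star=c_n^2$, where $c_n:=2^{-n}\binom n{\lfloor n/2\rfloor}$, and $c_{2k-1}=c_{2k}$. The ratio of consecutive terms of the sequence $kc_{2k}^2$ is $\frac{(2k+1)^2}{4k(k+1)}>1$, and its limit is $1/\pi$ by Stirling's formula. So $p_n^\star\leq1/(\pi k)\leq2/(\pi n)$ for $n\in\{2k-1,2k\}$.
\end{proof}

\end{document}
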